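\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{Fixed-point proportion of arbitrary compositions of polynomials}
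\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fari\~na-Asategui and Radi proved that the geometric iterated Galois group of a tame polynomial has positive fixed-point proportion only in the Chebyshev case. We extend their theorem from the iterates of one polynomial to arbitrary sequences of tame polynomials, with no bound on the degrees: the fixed-point proportion is positive exactly when the sequence is eventually Chebyshev, up to linear changes of coordinates.

This follows from an optimal bound at finite level. For a composition of $r$ tame polynomials, none of them linearly equivalent to a power map or to a Chebyshev polynomial, the proportion of elements of the monodromy group having a fixed point is at most $(2+o(1))/r$. The bound is uniform in the polynomials, their degrees and the base field, and the constant $2$ is best possible.
\end{abstract}

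\maketitle

\section{Introduction}

Let $K$ be a field and let $t$ be transcendental over $K$. We call a polynomial $F\in K[x]$ of degree at least $2$ \textit{tame} if $\mathrm{char}(K)$ divides none of its local degrees, including the one at infinity. Its \textit{monodromy group} $\Mon(F)$ is the Galois group of $F(x)-t$ over $K^{\mathrm{sep}}(t)$, and we put
$$\FPP(F):=\frac{\#\{g\in \Mon(F): g\text{ fixes a root of }F(x)-t\}}{\#\Mon(F)}.$$
Given a sequence $\mathbf f=(f_n)_{n\ge1}$ of tame polynomials, write $F_n:=f_1\circ\dots\circ f_n$. The sets $F_n^{-1}(t)$ are the levels of a tree rooted at $t$, which is acted on by the \textit{geometric iterated Galois group}
$$G_\infty(\mathbf f):=\varprojlim_n \Mon(F_n).$$
The \textit{fixed-point proportion} of this group is the Haar measure of the set of elements fixing an end of the tree. Equivalently,
$$\FPP(G_\infty(\mathbf f))=\lim_{n\to\infty}\FPP(F_n).$$

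These quantities go back to Odoni \cite{Odoni}, who studied both iterates and composites of polynomials with a view to prime density problems. In the generic case $\Mon(F_n)$ is an iterated wreath product of symmetric groups. The fixed points then form a critical branching process and $\FPP(F_n)\sim 2/n$; see also \cite{Juul}. Coincidences among critical values can make the group much smaller, and its structure is unknown in general.

Most later work concerns constant sequences. Jones introduced martingale methods in \cite{JonesComp}, and in \cite{JonesAMS} he showed that the Chebyshev polynomials $T_d$, defined by $T_d(x+1/x)=x^d+1/x^d$, have fixed-point proportion $1/2$ or $1/4$. Fari\~na-Asategui and Radi \cite[Theorem 2]{FR} proved that the fixed-point proportion vanishes for every tame polynomial whose orbifold is not of the Chebyshev type $(2,2,\infty)$. Since then, Radi \cite{Radi} has obtained vanishing for tame rational functions which satisfy the martingale condition and are not dynamical pullbacks, and Latt\`es maps have been treated in \cite{FRLattes,Li}. The vanishing theorems in \cite{FR,Radi} depend on the self-similarity of the group.

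For non-constant sequences, the results known to us need the groups to be large. Doyle, Healey, Hindes and Jones \cite{DHHJ} studied random quadratic sequences, and \cite{Shifted} gives vanishing for level-transitive, shifted super strongly fractal groups on trees of bounded degree. K\"onig, Neftin and Rosenberg \cite{KNR} proved that a composition of polynomials of degree at least $5$ with alternating or symmetric monodromy has large monodromy, with similar results for polynomials which do not factor through power maps or Chebyshev polynomials.

Here we treat all sequences of tame polynomials. A polynomial of degree $d\ge2$ is \textit{cyclic} if it equals $\mu\circ x^d\circ\mu'$, and \textit{dihedral} if it equals $\mu\circ T_d\circ \mu'$, for some linear polynomials $\mu,\mu'$ over $\overline K$. It is \textit{special} if it is cyclic or dihedral.

\begin{Theorem}\label{thm: sequences}
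Let $\mathbf f=(f_n)_{n\ge1}$ be any sequence of tame polynomials over a field. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\FPP(G_\infty(\mathbf f))>0$;
\item there is $j\ge0$ such that $f_{j+1}\circ\dots\circ f_n$ is dihedral for every $n>j$.
\end{enumerate}
If $\mathrm{(ii)}$ holds with $j=0$, then $\FPP(G_\infty(\mathbf f))$ equals $1/2$ when all the degrees are odd and $1/4$ otherwise.
\end{Theorem}

For a constant sequence this is \cite[Theorem 2]{FR}. We deduce Theorem~\ref{thm: sequences} from our main result, which is a statement about a single polynomial:

\begin{Theorem}\label{thm: main}
For every $\varepsilon>0$ there is $r_0$, depending only on $\varepsilon$, with the following property. If $r\ge r_0$ and $h_1,\dots,h_r$ are tame non-special polynomials over any field, then
$$\FPP(h_1\circ\dots\circ h_r)\le\frac{2+\varepsilon}{r}.$$
The constant $2$ cannot be lowered.
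\end{Theorem}

Thus no coincidence among critical values can make the decay asymptotically slower than in Odoni's generic case. Special factors may be inserted anywhere in the composition, because a polynomial with a non-special factor is non-special. Tameness cannot be dropped from either theorem, and rational functions behave differently; see Remarks~\ref{rem: wild} and~\ref{rem: rational}.

For iterates we obtain a rate of convergence which does not depend on the polynomial, or even on its degree:

\begin{Corollary}\label{cor: iterates}
There is an absolute constant $C$ such that $\FPP(f^n)\le C/n$ for all $n\ge1$ and every tame polynomial $f$ whose orbifold is not of type $(2,2,\infty)$.
\end{Corollary}

The application to reductions modulo primes extends as well. For a constant sequence, the intersection below is the set of periodic points in the residue field $\FF_{\mathfrak p}$.

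\begin{Corollary}\label{cor: primes}
Let $(f_n)_{n\ge1}$ be a sequence of polynomials of degree at least $2$ over the ring of integers of a number field. If it does not satisfy Theorem~\ref{thm: sequences}$\mathrm{(ii)}$, then
$$\liminf_{N(\mathfrak p)\to\infty}\frac{\#\bigcap_{n\ge1}F_n(\FF_{\mathfrak p})}{N(\mathfrak p)}=0.$$
\end{Corollary}

We now outline the proof of Theorem~\ref{thm: main}. As in \cite{FR,JonesAMS}, inertia at infinity makes the number of fixed vertices a martingale. We need a lower bound for its fluctuations, and the danger is that the contributions of different vertices cancel, as they do for $T_{2^n}$. Vertices which are linked in this way form a system of blocks, and therefore define a composition factor $b$. The key observation is that the stabilizer of a block acts by conjugation on a group shared by its vertices. This shows that a cover with very few branch points is a pullback under $b$, and the Riemann--Hurwitz formula then leaves almost no choice for $b$. The argument needs no information about the rest of the composition, and this is what replaces self-similarity.

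Several ingredients have precedents. Commutators are used to produce elements of level stabilizers in \cite{FR}, and the kernels of the actions on blocks are central to \cite{KNR}. Our Riemann--Hurwitz counts are of the kind found in \cite{Pakovich,ZM}. The last step adapts the generating function proof of Kolmogorov's estimate for critical branching processes. The classification of finite simple groups enters through M\"uller's list of the monodromy groups of indecomposable polynomials \cite{Muller}.

\subsection*{\textit{\textmd{Organization}}}
Section~\ref{sec: groups} contains the facts about compositions that we need, including the descent lemma. In Section~\ref{sec: process} we set up the fixed-point process and state the inequality to be proved at each step. Section~\ref{sec: steps} establishes it for three kinds of factors. The results above are proved in Section~\ref{sec: proofs}.

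\subsection*{\textit{\textmd{Notation}}}
Groups act on the left. Critical points and critical values are always finite ones. The letters $p$ and $q$ denote degrees, and not the characteristic.

\section{Monodromy groups of compositions}\label{sec: groups}

We begin by reducing to complex polynomials and locating a usable piece inside every non-special polynomial. We then introduce the normal subgroups generated by inertia at infinity and prove the descent lemma.

\subsection{Special polynomials}
The following fact is classical.

\begin{lemma}\label{lem: Pell}
In characteristic different from $2$, let $h$ and $R$ be polynomials with $h^2-4=(x^2-4)R^2$ and $\deg h=d\ge1$. Then $h=\pm T_d$.
\end{lemma}
\begin{proof}
Put $x=y+1/y$. The Laurent polynomials $(h\pm(y-1/y)R)/2$ have product $1$ and are interchanged by $y\mapsto1/y$. Hence they are $\epsilon y^d$ and $\epsilon y^{-d}$ with $\epsilon^2=1$. Their sum is $h$.
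\end{proof}

For a tame polynomial $h$ of degree $d$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq: RH}
\sum_{\beta\in\overline K}\big(d-\#h^{-1}(\beta)\big)=d-1.
\end{equation}
By \eqref{eq: RH} and Lemma~\ref{lem: Pell}, $h$ is cyclic if and only if it has one critical value, and dihedral if and only if it has at most two critical values and every critical point has local degree $2$. The corresponding monodromy groups act on $\ZZ/d\ZZ$ by the maps $i\mapsto i+a$ and $i\mapsto\pm i+a$, respectively.

By L\"uroth's theorem, the decompositions of $h$ over $\overline K$, up to linear changes of coordinates, correspond to the chains of block systems of $\Mon(h)$. Inertia at infinity is generated by a $d$-cycle, so there is at most one block system of each size. Consequently, all composition factors of a cyclic polynomial are cyclic, and all those of a dihedral polynomial are dihedral.

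The monodromy group of a tame polynomial is generated by inertia generators over the critical values whose product generates an inertia group at infinity \cite[Expos\'e XIII, Corollaire 2.12]{SGA}. By Riemann's existence theorem and \eqref{eq: RH}, the same tuple of permutations comes from a complex polynomial. The tuple determines the decompositions and the ramification of each factor, and hence which factors are special. So it is enough to prove Theorem~\ref{thm: main} over $\CC$, and \textit{we work over $\CC$ until its proof is complete}.

An indecomposable special polynomial has prime degree. For the other indecomposable polynomials we use the following consequence of M\"uller's list.

\begin{theorem}[{see \cite{Muller}}]\label{thm: Muller}
Let $f\in\CC[x]$ be indecomposable and non-special, of degree $d$. Then either $d=4$ and $\Mon(f)=S_4$, or $\Mon(f)$ has a doubly transitive non-abelian simple normal subgroup $S$ with solvable quotient. If $d>31$, then $S=A_d$.
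\end{theorem}

\begin{definition}
A \textit{window} is a non-special polynomial given either as a composition of two cyclic polynomials of prime degree or as a composition of three quadratic polynomials.
\end{definition}

\begin{lemma}\label{lem: windows}
Every non-special polynomial $h$ has a decomposition into indecomposable polynomials which contains a non-special factor, a dihedral factor of odd prime degree, or consecutive factors forming a window.
\end{lemma}
\begin{proof}
We may assume that $h$ is a composition of cyclic polynomials. Call two consecutive factors \textit{aligned} if the critical value of the inner one is the critical point of the outer one. Merging aligned factors, we write $h$ as a composition of at least two cyclic polynomials with no aligned pair. Suppose that one of their degrees has an odd prime divisor. Since power maps commute, we can refine the decomposition so that a factor of this prime degree belongs to a non-aligned pair. This pair has two critical values and a critical point of local degree greater than $2$, so it is a window.

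Otherwise $h=f_1\circ\dots\circ f_n$ with all $f_i$ quadratic and $n\ge3$. Suppose that every consecutive triple is special. In a cyclic triple both pairs are aligned, and in a dihedral triple neither is. As $h$ is not cyclic, all triples are dihedral. Choose coordinates with $f_1=f_2=T_2$. If $f_{i-1}=f_i=T_2$, then the critical value of $f_{i+1}$ is a non-critical point of $T_4$ lying over $\pm2$, so it is $\pm2$. Since $T_2$ is even, we can change coordinates to get $f_{i+1}=T_2$ as well. By induction $h$ is dihedral, a contradiction.
\end{proof}

\subsection{Inertia at infinity}\label{subsec: tree}
Fix $F=f_1\circ\dots\circ f_n$ with each $f_j$ indecomposable, and put $G:=\Mon(F)$ and $D_j:=\deg F_j$. The group $G$ acts on the tree with levels $\cL_j:=F_j^{-1}(t)$, $0\le j\le n$, transitively on each level. We write $\st(s)$ for the stabilizer of a vertex $s$ and $\St(j)$ for the pointwise stabilizer of $\cL_j$. For $s\in\cL_j$, the fixed field of $\st(s)$ is $\CC(s)$. Hence $\st(s)$ acts on the descendants of $s$ at level $l$ as $\Mon(f_{j+1}\circ\dots\circ f_l)$.

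For the monodromy group $H$ of a polynomial, let $H^\circ$ be the normal closure of an inertia group at infinity. Let $c\in G$ be an inertia generator at infinity. We put
$$c_j:=c^{D_j}\qquad\text{and}\qquad L_j:=\text{the normal closure of $c_j$ in $G$}.$$
Every conjugate of $c_j$ fixes each $s\in\cL_j$ and generates an inertia group of $\st(s)$ over $s=\infty$. Thus $L_j\le\St(j)$, and $L_j$ acts on the descendants of $s$ at level $l$ as $\Mon(f_{j+1}\circ\dots\circ f_l)^\circ$.

\subsection{Descent along blocks}
Consider a $G$-invariant equivalence relation on $\cL_j$ whose classes have $m\ge2$ elements. Let $B$ be the class of a vertex $s$ and let $G_B$ be its setwise stabilizer. The fixed field of $G_B$ is $\CC(b(s))$ for a polynomial $b$ of degree $m$. The element $c_B:=c^{D_j/m}$ generates an inertia group of $G_B$ at infinity.

Let $\alpha$ be a group homomorphism defined on $G_B$. The \textit{order} of a point $x\in\CC$ is the order of the image under $\alpha$ of an inertia group of $\st(s)$ over $s=x$. We call $x$ \textit{singular} if its order is greater than $1$.

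\begin{lemma}[Descent]\label{lem: descent}
Assume that $\alpha(\st(s))$ is not contained in $\langle\alpha(c_B)\rangle$. Then there are at least two singular points, and the following hold.
\begin{enumerate}[\normalfont(i)]
\item Suppose that there are exactly two, and choose the coordinate $s$ so that they are $\pm2$. Then $b=\mu\circ T_m$ with $\mu$ linear. Unless both points have order $2$, we have $m=2$, the inertia groups over $\pm2$ are conjugate in $G_B$, and $\alpha(G_B)=\langle\tau,\tau'\rangle$, where $\tau$ has the order of the singular points, $\tau'$ has order $2$, and $\langle\tau\tau'\rangle$ is conjugate to $\langle\alpha(c_B)\rangle$.
\item If $m$ is odd and $\alpha(G_B)$ is a $2$-group, then there cannot be exactly three singular points, all of order $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\in\CC$, let $e_\beta$ be the order of the image of an inertia group of $G_B$ over $b(s)=\beta$, and put $\Sigma:=\{\beta:e_\beta>1\}$. The group of a Galois cover of the line with at most one finite branch point equals its inertia group at infinity. So our assumption gives at least two singular points, and also $\#\Sigma\ge2$.

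A point of local degree $e$ over $\beta$ has order $e_\beta/\gcd(e_\beta,e)$. Let $r_\beta$ be the number of singular points over $\beta$. The remaining points over $\beta$ have local degree divisible by $e_\beta$, so \eqref{eq: RH} yields
\begin{equation}\label{eq: count}
m-1\ge\sum_{\beta\in\Sigma}\big(m-\#b^{-1}(\beta)\big)\ge\sum_{\beta\in\Sigma}(m-r_\beta)\Big(1-\frac1{e_\beta}\Big)\ge\frac12\sum_{\beta\in\Sigma}(m-r_\beta).
\end{equation}

In (i) the right-hand side is at least $m-1$, so equality holds throughout. Hence $\#\Sigma=2$ and $e_\beta=2$ whenever $r_\beta<m$. Moreover the singular points have local degree $1$, and all other points over $\Sigma$ have local degree $2$. After moving $\Sigma$ to $\{\pm2\}$, Lemma~\ref{lem: Pell} gives $b=\pm T_m$. If some $e_\beta$ exceeds $2$, then $m=r_\beta=2$. In that case both singular points lie over $\beta$, and the other point $\beta'\in\Sigma$ has $e_{\beta'}=2$. We take for $\tau$ and $\tau'$ suitable inertia generators over $\beta$ and $\beta'$.

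In (ii), suppose that there are three singular points, all of order $2$. Each $\beta\in\Sigma$ has a preimage of odd local degree, whose order is $e_\beta$, so $e_\beta=2$. The singular points over $\beta$ are then those of odd local degree, and $r_\beta$ is odd. Thus $\#\Sigma=3$, and \eqref{eq: count} gives $m-1\ge\frac32(m-1)$, which is false.
\end{proof}

\section{The fixed-point process}\label{sec: process}

In this section we define the martingale and the estimate on its increments from which Theorem~\ref{thm: main} will follow. We also give two criteria for checking that estimate.

\subsection{Weighted increments}
Let $g$ be a uniformly random element of $G$ and let $\Fix_j$ be the set of vertices of $\cL_j$ fixed by $g$. For $u\in\Fix_j$ with $j<n$, put
$$\xi_u:=\#\{\text{children of $u$ fixed by $g$}\}-1.$$
If $f_{j+1}$ is dihedral of odd degree, let $N_j$ be the group of elements of $\St(j)$ acting as a rotation on the children of every vertex of $\cL_j$. Otherwise let $N_j:=\St(j)$. These normal subgroups decrease with $j$, and $L_j\le N_j$. Let $\cF_j$ be the $\sigma$-algebra generated by the coset $gN_j$.

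The element $c_j$ permutes the $d=\deg f_{j+1}$ children of $u$ cyclically, so
\begin{equation}\label{eq: zero sum}
\sum_{i=0}^{d-1}\xi_u(gc_j^i)=0,\qquad\text{and hence}\qquad\EE(\xi_u\mid\cF_j)=0.
\end{equation}
Given non-negative $\cF_j$-measurable \textit{weights} $w_u$, we put $\Delta:=\sum_{u\in\Fix_j}w_u\xi_u$. Our aim is to find $\cF_j$-measurable \textit{rates} $\theta_u\in[0,4]$ such that
\begin{equation}\label{eq: step}
\EE(e^{-\Delta}\mid\cF_j)\ge1+\frac{x^2}2-C_0x^3\quad\text{whenever }x\ge0\text{ and }x^2\le\sum_{u\in\Fix_j}\theta_uw_u^2,
\end{equation}
where $C_0$ is an absolute constant. By Jensen's inequality, \eqref{eq: step} always holds with all rates equal to $0$. To prove \eqref{eq: step}, it suffices to prove the same lower bound for the average of $e^{-\Delta}$ over each coset of some subgroup of $N_j$.

\subsection{Two inequalities}

\begin{lemma}\label{lem: third moment}
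Let $\Delta$ be a bounded random variable with $\EE\Delta=0$ and $\EE\Delta^3\le C\|\Delta\|_2^3$, where $C\ge0$. Then $\EE e^{-\Delta}\ge1+x^2/2-Cx^3$ for $0\le x\le\|\Delta\|_2$.
\end{lemma}
\begin{proof}
The function $y\mapsto\EE e^{-y\Delta}$ is convex with derivative $0$ at the origin. So its value at $1$ is at least its value at $x/\|\Delta\|_2$. Now use $e^{-a}\ge1-a+a^2/2-a^3/6$, which holds for all real $a$.
\end{proof}

For factors of prime degree we shall usually have no control of third moments. The next lemma exploits \eqref{eq: zero sum} instead.

\begin{lemma}\label{lem: rotation}
Put $\kappa_2:=1/2$, $\kappa_3:=1/4$ and $\kappa_p:=1/(p-1)$ for $p\ge5$. If $\delta_1,\dots,\delta_p$ are real numbers with sum $0$, then
$$\sum_i(e^{-\delta_i}-1)\ge\kappa_p\sum_i\delta_i^2.$$
Consequently, if $f_{j+1}$ has prime degree $p$, then $\EE e^{-\Delta}\ge1+\kappa_p\EE\Delta^2$ on each coset of $L_j$ or $N_j$.
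\end{lemma}
\begin{proof}
For $p=2$ this is $\cosh\delta\ge1+\delta^2/2$. The case $p=3$ follows from the case $p=5$ by adding two zeros. So let $k:=p-1\ge4$ and $\varphi(x):=e^{-x}-1+x-x^2/k$. We must show that $\sum\varphi(\delta_i)\ge0$. We may assume that the positive $\delta_i$ have sum $ky>0$.

There are at most $k$ negative terms, and $\varphi$ is convex on $(-\infty,0]$ with $\varphi(0)=0$. Hence these terms contribute at least $k\varphi(-y)\ge0$. The function $\varphi(x)/x^2=\int_0^1(1-a)e^{-ax}\,da-1/k$ is decreasing, so the positive terms contribute at least $\min\{0,\varphi(ky)\}$. It remains to show that $k\varphi(-y)+\varphi(ky)\ge0$. We use the Taylor series of $e^y$, the bound $e^{-x}\ge(2-x)/(2+x)$ for $x\ge0$, and $y^2\ge2y-1$:
\begin{align*}
\frac{k\varphi(-y)+\varphi(ky)}{ky^2}&\ge\frac y6+\frac{y^2}{24}+\frac1{y+2/k}-\frac12-\frac1k\\
&\ge\frac{y+1/2}4+\frac1{y+1/2}-\frac{11}{12}\ge\frac1{12}.
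\end{align*}
For the last assertion, apply the inequality to $\delta_i=\Delta(gc_j^i)$ and average over $g$.
\end{proof}

\section{One step of the process}\label{sec: steps}

We now prove \eqref{eq: step} with non-trivial rates in each of the three situations of Lemma~\ref{lem: windows}.

\subsection{Non-special factors}

\begin{proposition}\label{prop: primitive}
If $f_{j+1}$ is non-special, then \eqref{eq: step} holds for all weights, with $\theta_u=1$ for every $u\in\Fix_j$.
\end{proposition}
\begin{proof}
Let $d:=\deg f_{j+1}$ and write $X_u$ for the set of children of $u$. The letter $C$ denotes absolute constants. If $d=4$, put $\Pi:=L_j$. Otherwise let $\Pi$ be the last term of the derived series of $L_j$. By Theorem~\ref{thm: Muller}, the normal subgroup $\Pi$ acts on each $X_u$ as $S_4$ or as $S$, respectively. We work on a coset $g\Pi$, and all vertices below belong to $\Fix_j$. By Lemma~\ref{lem: third moment}, it is enough to show that
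\begin{equation}\label{eq: moments}
\EE\Delta=0,\qquad\EE\Delta^2\ge\sum w_u^2,\qquad\EE\Delta^3\le C\|\Delta\|_2^3.
\end{equation}

By Burnside's lemma for cosets, the mean number of fixed points of $g\Pi$ on a finite set is the number of $g$-stable $\Pi$-orbits. Double transitivity thus gives $\EE\xi_u=0$ and $\EE\xi_u^2=1$. Also $\EE|\xi_u|^3\le C$, since the action is triply transitive if $d>31$. If the $\Pi$-sets $X_u$ and $X_{u'}$ are isomorphic, then the isomorphism is unique. It therefore commutes with $g$, and $\xi_u=\xi_{u'}$ on $g\Pi$.

Divide the vertices into classes according to the kernel of the action of $\Pi$ on $X_u$. For a class $B$, put $W_B:=\sum_{u\in B}w_u$ and $\Delta_B:=\sum_{u\in B}w_u\xi_u$.

\textit{The case $d>4$.} Since $S$ is non-abelian simple, $\Pi$ maps onto a product of copies of $S$, one for each class. Hence the $\Delta_B$ are independent. Next we show that $\EE\xi_u\xi_{u'}\ge0$. Each of the two permutation characters of $\Pi$ is the sum of the trivial character and an irreducible one, so there are at most two orbits on $X_u\times X_{u'}$. A negative covariance would require two orbits interchanged by $g$. Each would be a regular bipartite graph of degree $k=d/2$. By double transitivity, any two points of $X_u$ would have $k(k-1)/(2k-1)$ common neighbours, and this is not an integer. Therefore $\EE\Delta^2\ge\sum w_u^2$.

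The group $S$ has at most $C$ transitive actions of degree $d$ up to isomorphism. So a class contains at most $C$ distinct variables $\xi_u$, and $\EE\Delta_B^2\ge W_B^2/C$. By Minkowski's inequality, $\EE|\Delta_B|^3\le CW_B^3$. Thus
$$\EE\Delta^3=\sum_B\EE\Delta_B^3\le C\sum_B\|\Delta_B\|_2^3\le C\|\Delta\|_2^3.$$

\textit{The case $d=4$.} All automorphisms of $S_4$ are inner, so $\xi_u$ depends only on the class of $u$. Then \eqref{eq: moments} follows from this claim: for $a\in\{2,3\}$, we have $\EE(\xi_{u_1}\cdots\xi_{u_a})=0$ unless $u_1,\dots,u_a$ lie in one class.

Let $V\trianglelefteq\Pi$ consist of the elements acting on every $X_{u_i}$ through the Klein four-group. It contains the conjugates of $c_j^2$, so it maps onto each of these Klein groups. Let $A_i$ be the group of characters of $V$ which factor through the $i$th one. It is an irreducible $\Pi$-module of order $4$. Now $\xi_{u_i}$ is the character of a representation whose restriction to $V$ is the sum of the non-trivial elements of $A_i$. If the expectation is non-zero, the tensor product of these representations has a non-zero $V$-invariant vector. Then $\chi_1\cdots\chi_a=1$ for some non-trivial $\chi_i\in A_i$.

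By irreducibility, either all the $A_i$ coincide, or $a=3$ and $A_3$ is a submodule of the direct product $A_1\times A_2$ projecting isomorphically onto both factors. The second case is impossible. Indeed, $c_j$ acts as a $4$-cycle on $X_{u_i}$, so it moves $\chi\in A_i$ exactly when $\chi(c_j^2)=-1$. If $\chi'\chi''\in A_3$ is moved by $c_j$, then so are its components $\chi'$ and $\chi''$, which gives $-1=(-1)^2$.

Hence the $A_i$ coincide. The kernel of the action of $\Pi$ on $A_i$ is the preimage of the $i$th Klein group, so all these preimages equal $V$. The kernel of the action on $X_{u_i}$ is then $\bigcap_{\chi\in A_i}\ker\chi$, which does not depend on $i$. This proves the claim.
\end{proof}

\subsection{Dihedral factors}
Suppose that $f_{j+1}$ is dihedral of odd prime degree $p$. For $u\in\cL_j$, let $\sgn_u:\st(u)\to\{\pm1\}$ be the character which is $-1$ on the elements acting as reflections on the children of $u$. It corresponds to the extension $\CC(u,\sqrt{P_j(u)})$, where $P_j$ is the monic quadratic polynomial vanishing at the critical values of $f_{j+1}$.

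\begin{proposition}\label{prop: dihedral}
In this situation \eqref{eq: step} holds for all weights, with $\theta_u=1+\sgn_u(g)$.
\end{proposition}
\begin{proof}
The group $L_j$ rotates the children of each $u\in\cL_j$. This defines a homomorphism $\lambda_u:L_j\to\FF_p$, which we normalize by $\lambda_u(c_j)=1$. Call two vertices equivalent if their homomorphisms have the same kernel. This relation is $G$-invariant.

Suppose that the class $B$ of $u$ has $m\ge2$ elements. Let $\alpha$ be the action of $G_B$ by conjugation on $L_j/\ker\lambda_u$. Its restriction to $\st(u)$ is $\sgn_u$, whereas $\alpha(c_B)=1$ because $c_B$ commutes with $c_j$. The singular points are the two critical values of $f_{j+1}$. By Lemma~\ref{lem: descent}(i), the polynomial $b\circ f_{j+1}$ is dihedral. If $g$ fixes $u$ and $\sgn_u(g)=1$, then $g$ acts as a rotation on the $mp$ children of the vertices of $B$. So it fixes every $u'\in B$, and $\xi_{u'}=\xi_u$.

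If $\sgn_u(g)=-1$, then $\xi_u=0$. Thus, for any class size, we have
$$\Delta(gy)=\sum_BW_B\big(p\cdot\mathbf 1_{\lambda_B(y)=a_B}-1\big)\qquad(y\in L_j).$$
Here $B$ runs over the classes consisting of fixed vertices of sign $1$, $W_B$ is the total weight of $B$, and $a_B\in\FF_p$. The $\lambda_B$ are pairwise linearly independent, so on this coset
$$\EE\Delta^2=(p-1)\sum_BW_B^2\ge\frac{p-1}2\sum_u\theta_uw_u^2.$$
For $p\ge5$ we conclude by Lemma~\ref{lem: rotation}.

For $p=3$, any three of the $\lambda_B$ are linearly independent. Indeed, a relation would have the form $\epsilon_1\lambda_1+\epsilon_2\lambda_2+\epsilon_3\lambda_3=0$ with $\epsilon_i=\pm1$. All three terms are non-zero at each conjugate of $c_j$, and three non-zero elements of $\FF_3$ with sum $0$ are equal. Since these conjugates generate $L_j$, we would get $\epsilon_1\lambda_1=\epsilon_2\lambda_2$. Therefore $\EE\Delta^3=2\sum W_B^3\le\|\Delta\|_2^3$, and Lemma~\ref{lem: third moment} applies.
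\end{proof}

Along a Chebyshev tower all the signs agree. A single non-dihedral factor is enough to separate them.

\begin{lemma}\label{lem: signs}
Let $J$ be a set of levels $j$ at which $f_{j+1}$ is dihedral of odd degree. Assume that $f_{j+1}\circ\dots\circ f_{j'}$ is not dihedral for any $j<j'$ in $J$. Let $v\in\cL_n$ have ancestors $v_j\in\cL_j$. Then the characters $\sgn_{v_j}$, $j\in J$, are independent uniform random variables on $\st(v)$.
\end{lemma}
\begin{proof}
We must show that no non-empty product of the $P_j(v_j)$ is a square in $\CC(v)$. For a polynomial $P$ of even degree, let $\nu(P)$ be the number of its roots of odd multiplicity, which is even. If $\nu(P)\ge2$, then \eqref{eq: RH} gives
$$\nu(P\circ h)\ge\nu(P)\deg h-2(\deg h-1)\ge\nu(P).$$
If $\nu(P\circ h)=2$ and $\deg h\ge2$, then $h$ is dihedral by Lemma~\ref{lem: Pell}. So composing with a non-dihedral polynomial gives $\nu\ge4$, and then multiplying by a quadratic polynomial leaves $\nu\ge2$. Our product is built from its first factor by repeating these two operations and composing once more at the end. Hence it has $\nu\ge2$.
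\end{proof}

\subsection{Windows}
Suppose that $\phi:=f_{j+1}\circ\dots\circ f_{l+1}$ is a window. After linear changes of coordinates, $f_{l+1}=a+x^p$ and $\phi=\psi\circ(a+x^p)$, where $\psi$ has degree $q$ and one of the following holds:
\begin{enumerate}[\normalfont(A)]
\item $\psi=x^q$, $a\ne0$, and $p,q$ are primes, not both $2$;
\item $p=2$, and either $\psi=x^4$ with $a\ne0$, or $\psi=T_4$ with $a\ne0,\pm2$;
\item $p=2$, $\psi=T_4$ and $a=0$.
\end{enumerate}
Either $\phi$ has two critical values, or it is of type (B) and has three, each with inertia of order $2$.

Let $H:=\Mon(\phi)$, viewed as the Galois group of $\phi(x)-s$ over $\CC(s)$. Let $\sigma\in H$ be an inertia generator at infinity and put $z:=\sigma^q$. Multiplication of the roots by a $p$th root of unity commutes with $H$, so it is a power of the full cycle $\sigma$. Hence $z$ is central.

Label the roots of $\psi(x)-s$ by $\ZZ/q\ZZ$ so that $\sigma$ is the shift. The kernel $V$ of $H\to\Mon(\psi)$ is then a shift-invariant subspace of $\FF_p^q$, in which $z=(1,\dots,1)$. We write $e_i$ for the standard basis vectors and put $M:=H^\circ\cap V$. The image of $\langle\sigma\rangle$ is normal in $\Mon(\psi)$, so
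\begin{equation}\label{eq: commutators}
H^\circ=\langle\sigma\rangle M,\qquad M\supseteq(\sigma-1)V,\qquad[H^\circ,H^\circ]=(\sigma-1)M.
\end{equation}
Finally, let $Y$ be the permutation character of $H$ on the roots of $\phi(x)-s$ minus its permutation character on the roots of $\psi(x)-s$.

\begin{lemma}\label{lem: window groups}
The space of vectors with sum $0$ is contained in $M$ in type $\mathrm{(A)}$ and equals $M$ in type $\mathrm{(B)}$. In type $\mathrm{(C)}$ we have $e_0+e_2\in M$. In all types $H^\circ$ is non-abelian, and the mean of $Y^2$ on each coset of $H^\circ$ is at least $p-1$.
\end{lemma}
\begin{proof}
If $\psi(a)$ is not a critical value of $\psi$, then inertia over it is generated by some $e_i$. So $V=\FF_p^q$, and $M$ contains the vectors with sum $0$.

Otherwise $\psi=T_4$ and $a\in\{0,\pm\sqrt2\}$. The square of an inertia generator over $\psi(a)$ is $e_i+e_{i'}$, where $i,i'$ are the two roots of $\psi(x)-s$ which specialize to $a$. They are opposite to each other exactly when $a=0$. Thus $V$ contains $e_0+e_2$ if $a=0$, and $e_0+e_1$ if $a=\pm\sqrt2$. The group $H$ is generated by $\sigma$ and an involution over the other critical value, so $|H:H^\circ|\le2$. As $|H:H^\circ V|=2$, we get $M=V$.

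In type (B), a vector of $V$ negates $\sqrt{s-\psi(a)}$ exactly when its sum is non-zero. On the other hand $V$ fixes $\sqrt{s-\beta}$, where $\beta$ is the critical value of $f_{j+1}$. The product of these two square roots is unramified at infinity, so it is fixed by $H^\circ$. Hence every vector of $M$ has sum $0$. This proves the assertions about $M$, and in each type $(\sigma-1)M\ne0$.

The character $Y$ is the sum of the characters of the $p-1$ non-trivial eigenspaces of $z$ in the permutation module. Each eigenspace is a sum of $q$ lines, permuted transitively by $\sigma$, on which $M$ acts through its $q$ coordinates. In types (A) and (B) these coordinates are distinct functions on $M$. So the eigenspaces are irreducible under $H^\circ$, and they are pairwise non-isomorphic because $z\in H^\circ$. Schur orthogonality now shows that $Y^2$ has mean $p-1$ on every coset.

In type (C) we have $\phi=(x^4-2)^2-2$, so $\sigma^2$ is central. Then $Y$ is the sum of the characters of its eigenspaces for $\pm\sqrt{-1}$. Each is a sum of two lines, interchanged by $\sigma$, on which $e_0+e_2$ acts with opposite signs. The same argument gives mean $2$.
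\end{proof}

We return to the whole group $G$. For $u\in\cL_l$, the action of $\St(l)$ on the children of $u$ defines a homomorphism $\lambda_u:\St(l)\to\FF_p$, normalized by $\lambda_u(c_l)=1$. The next lemma confines cancellation to the window, whatever the factors $f_1,\dots,f_j$ may be.

\begin{lemma}\label{lem: separation}
If $\lambda_u=\lambda_{u'}$, then $u$ and $u'$ have the same ancestor at level $j$. If moreover $q\ge5$, then $u=u'$.
\end{lemma}
\begin{proof}
We may assume that $n=l+1$. Then $c_l$ is central in $G$, for the same reason that $z$ is central in $H$. Put $L:=L_j$ and $L^*:=[L,L]\langle c_l\rangle$. Below each vertex of $\cL_j$, the group $L$ acts on level $l$ through a cyclic group. Hence $L^*\le\St(l)$.

For $s\in\cL_j$, let $\pi_s:L\to H^\circ$ be the action below $s$, and take $\sigma=\pi_s(c_j)$. Put $R_s:=L^*\cap\ker\pi_s$. Call $s$ and $s'$ equivalent if $R_s=R_{s'}$; this relation is $G$-invariant. Now let $s$ and $s'$ be the ancestors of $u$ and $u'$. Conjugating the equality $\lambda_u=\lambda_{u'}$ by the powers of $c_j$, we see that the same homomorphisms occur below $s$ and below $s'$. So $s$ and $s'$ are equivalent. Suppose for a contradiction that $s\ne s'$, so that their class $B$ has $m\ge2$ elements.

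The group $G_B$ normalizes $R_s$. Since $[L,L]\le L^*$, an element of $L$ is central modulo $R_s$ if and only if its image under $\pi_s$ is central. Therefore $G_B$ acts by conjugation on
$$E:=L^*/R_s\cong[H^\circ,H^\circ]\langle z\rangle\qquad\text{and}\qquad Q:=\frac{L/R_s}{Z(L/R_s)}\cong H^\circ/Z(H^\circ).$$
On $\st(s)$ these are the actions of $H$ by conjugation. Let $\alpha$ be the action on $Q$. The group $Q$ is non-cyclic, because $H^\circ$ is non-abelian, and it is generated by the $H$-conjugates of $\sigma$. Thus $\st(s)$ moves the class of $\sigma$ in $Q$, whereas $c_B$ fixes it. So Lemma~\ref{lem: descent} applies. The singular points are among the critical values of $\phi$.

\textit{Type $\mathrm{(A)}$.} Both critical values are singular, of orders $q$ and $p$. By Lemma~\ref{lem: descent}(i), their inertia groups are conjugate in $G_B$, and $p=q$ is odd. One of these groups acts on $E$ trivially and the other by shifts. If $p\ge5$, this is impossible, since $E$ contains the non-constant vector $e_0-2e_1+e_2$.

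If $p=3$, then $H$ is a non-cyclic group of order $81$, so $H^\circ$ is a proper subgroup. Being non-abelian, it has order $27$. Thus $Q\cong\FF_3^2$ and $E=\langle z\rangle$. As $c_l$ is central, $G_B$ preserves the commutator pairing $Q\times Q\to E$, so $\alpha(G_B)\le\mathrm{SL}_2(\FF_3)$. The only involution of this group is central. In the notation of Lemma~\ref{lem: descent}(i), we obtain $\alpha(G_B)=\langle\tau\tau'\rangle=\langle\alpha(c_B)\rangle$, a contradiction.

\textit{Type $\mathrm{(B)}$.} Here $E=[H^\circ,H^\circ]=\langle e_0+e_2,\,e_1+e_3\rangle$ and $Z(H^\circ)=\langle z\rangle$. The element $c_j=c_B^m$ acts on $E$ as a transposition in $\Aut(E)\cong S_3$, so $m$ is odd. The $2$-group $Q$ is non-abelian, with abelianization $\ZZ/4\ZZ\times\ZZ/2\ZZ$. An automorphism of $Q$ of odd order acts trivially on this abelianization, and is therefore trivial. So $\alpha(G_B)$ is a $2$-group.

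By Lemma~\ref{lem: descent}, there are exactly two singular points and both have order $2$. Then $\alpha(\st(s))$ is generated by two involutions whose product generates the image of inertia at infinity. Hence $\langle\alpha(c_j)\rangle$ is normal in it, and the image of $H^\circ$ in $\Aut(Q)$ is cyclic. This image is $Q/Z(Q)$, so $Q$ is abelian, a contradiction.

\textit{Type $\mathrm{(C)}$.} The singular points are $\pm2$, so we may take $b=T_m$. Then $b\circ\phi=T_{4m}\circ x^2$. Let $\widetilde L$ be the normal closure of $c_B$ in $G$. It stabilizes every class, and acts below each class as $\Mon(b\circ\phi)^\circ$. In particular it acts there by rotations on level $l$, so $[\widetilde L,\widetilde L]\le\St(l)$.

Label the vertices of $\cL_l$ below $B$ by $\ZZ/4m\ZZ$, with $u=0$ and with $c_B$ as the shift. Two of them have the same ancestor in $B$ exactly when they are congruent modulo $m$. As in Lemma~\ref{lem: window groups}, the square of an inertia generator over $T_{4m}(0)$ shows that $e_0+e_{2m}\in\Mon(b\circ\phi)$. Taking the commutator with $c_B$ twice, we find an element of $[\widetilde L,\widetilde L]$ acting below $B$ as
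$$e_0+e_2+e_{2m}+e_{2m+2}.$$
If $u'$ has label $i$, then $\lambda_k=\lambda_{k+i}$ for every $k$, so this vector is invariant under the shift by $i$. Thus either $2m$ divides $i$, or $m=2$ and $i$ is even. In both cases $s=s'$, a contradiction.

Finally, let $q\ge5$ and label the children of $s$ by $\ZZ/q\ZZ$. The set $\{i:\lambda_i=\lambda_0\}$ is a subgroup. It is proper because $e_0-2e_1+e_2\in\pi_s(L^*)$, and hence trivial because $q$ is prime.
\end{proof}

\begin{proposition}\label{prop: window}
There are $\cF_l$-measurable rates $\theta_u\in[0,4]$ on $\Fix_l$, depending only on the ancestor of $u$ at level $j$, with the following properties:
\begin{enumerate}[\normalfont(i)]
\item \eqref{eq: step} holds at level $l$ for all weights which depend only on that ancestor;
\item for each $s\in\Fix_j$, we have $\EE(\sum_u\theta_u\mid\cF_j)\ge1$, where $u$ runs over the vertices of $\Fix_l$ below $s$.
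\end{enumerate}
\end{proposition}
\begin{proof}
For $s\in\Fix_j$, let $k_s\le q$ be the number of vertices $u\in\Fix_l$ below $s$, and let $Y_s$ be the sum of their variables $\xi_u$. For these vertices we put
$$\theta_u:=\frac{\EE(Y_s^2\mid\cF_l)}{(p-1)k_s}.$$
On a coset of $N_l=\St(l)$, we have $\xi_u(gy)=p\cdot\mathbf 1_{\lambda_u(y)=a_u}-1$ for some $a_u\in\FF_p$. So $\xi_u$ has variance $p-1$, and $\xi_u,\xi_{u'}$ are independent if $\lambda_u\ne\lambda_{u'}$. If $q\le4$, this gives $\theta_u\le k_s\le4$. If $q\ge5$, then $\theta_u=1$ by Lemma~\ref{lem: separation}. That lemma also shows that the $Y_s$ are uncorrelated given $\cF_l$. For weights as in (i), we get
$$\EE(\Delta^2\mid\cF_l)=(p-1)\sum_u\theta_uw_u^2.$$
Since $(p-1)\kappa_p\ge1/2$, Lemma~\ref{lem: rotation} yields (i).

The expectation in (ii) equals $\EE(Y_s^2\mid\cF_j)/(p-1)$. On a coset of $L_j$, the action below $s$ is uniformly distributed on a coset of $H^\circ$. So (ii) follows from Lemma~\ref{lem: window groups}.
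\end{proof}

\section{Fixed-point proportion}\label{sec: proofs}

We first add up the estimates of Section~\ref{sec: steps} along the fixed paths and prove Theorem~\ref{thm: main}. We then derive the other results of the introduction and discuss the hypotheses.

\subsection{The clock of a fixed vertex}
Let $F=h_1\circ\dots\circ h_r$ with every $h_i$ non-special. Decompose each $h_i$ as in Lemma~\ref{lem: windows}, obtaining $F=f_1\circ\dots\circ f_n$. In each $h_i$ choose one non-special factor, one dihedral factor of odd degree, or one window. At the corresponding level use the rates of Proposition~\ref{prop: primitive}, \ref{prop: dihedral} or \ref{prop: window}, and at all other levels use the rate $0$. The \textit{clock} $\tau_u$ of a fixed vertex $u$ is the sum of the rates of its strict ancestors.

\begin{lemma}\label{lem: clock}
For $0<\varepsilon<1$, the probability that some $v\in\Fix_n$ has $\tau_v<(1-\varepsilon)r$ is at most $3e^{-\varepsilon^2r/288}$.
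\end{lemma}
\begin{proof}
Each chosen non-special factor contributes exactly $1$ to the clock. Divide the other chosen levels into three families: those of the windows, those of the dihedral factors with $i$ even, and those of the dihedral factors with $i$ odd. Consider a family of $r'$ levels and let $\tau'_u$ be its contribution to $\tau_u$. For $y>0$, put $Z_k:=\sum_{u\in\Fix_k}e^{-y\tau'_u}$. We claim that
\begin{equation}\label{eq: mgf}
\EE Z_n\le e^{-yr'+8y^2r}.
\end{equation}

In the first family, consider a window from level $j$ to level $l+1$. We have $e^{-y\theta}\le1-y\theta+8y^2$ for $\theta\in[0,4]$. So \eqref{eq: zero sum} and Proposition~\ref{prop: window}(ii) give
$$\EE(Z_{l+1}\mid\cF_j)\le(1-y+8y^2)Z_j.$$
Outside the windows $Z_k$ is a martingale, and \eqref{eq: mgf} follows.

In the other two families, any two levels are separated by a whole factor $h_i$, so Lemma~\ref{lem: signs} applies. By transitivity, $\EE Z_n$ is the mean of $e^{-y\tau'_v}$ over $\st(v)$ for any $v\in\cL_n$. This mean is $(e^{-y}\cosh y)^{r'}$, which again gives \eqref{eq: mgf}.

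If $\tau_v<(1-\varepsilon)r$, then $\tau'_v<r'-\varepsilon r/3$ for one of the families. By \eqref{eq: mgf} and Markov's inequality, such a vertex exists with probability at most $e^{8y^2r-y\varepsilon r/3}$ for each family. Take $y=\varepsilon/48$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Fix $0<\varepsilon<1$, and put $a:=(1-\varepsilon)/2$ and $A:=\log(1/\varepsilon)$. Choose $\delta>0$ such that $1+x^2/2-C_0x^3\ge e^{ax^2}$ for $0\le x\le\sqrt\delta$. Then \eqref{eq: step} implies that
\begin{equation}\label{eq: log step}
\log\EE(e^{-\Delta}\mid\cF_j)\ge a\min\Big\{\sum_u\theta_uw_u^2,\ \delta\Big\}.
\end{equation}
Choose $\gamma>0$ with $(e^{4\gamma}-1)A\le a\delta$. All these constants depend only on $\varepsilon$. Let $\omega:\mathbb R\to(0,\infty)$ be the solution of
$$\omega'=\min\{a\omega^2,\gamma\omega\},\qquad\omega((1-\varepsilon)r)=A.$$
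It is increasing and convex. Where $\omega\le\gamma/a$, the function $1/\omega$ is linear with slope $-a$. The time spent by $\omega$ between $\gamma/a$ and $A$ does not depend on $r$, so
\begin{equation}\label{eq: omega}
1/\omega(0)=a(1-\varepsilon)r+O_\varepsilon(1).
\end{equation}

Consider the $\cF_j$-measurable variables
$$W_j:=\sum_{u\in\Fix_j}\omega(\tau_u).$$
At level $j$ we use the weights $w_u:=\omega(\tau_u+\theta_u)$, so that $W_{j+1}=\sum_uw_u+\Delta$. They satisfy the restriction in Proposition~\ref{prop: window}(i), because the rates vanish at the earlier levels of a window. The differential equation gives both
$$w_u-\omega(\tau_u)\le a\theta_uw_u^2\qquad\text{and}\qquad w_u-\omega(\tau_u)\le(e^{4\gamma}-1)\omega(\tau_u).$$
If $W_j<A$, it follows that $\sum_uw_u-W_j$ is at most the right-hand side of \eqref{eq: log step}. Hence
$$\EE(e^{-W_{j+1}}\mid\cF_j)\ge e^{-W_j}\qquad\text{on the event }W_j<A.$$
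So $1-e^{-W_j}$, stopped as soon as $W_j\ge A$, is a non-negative supermartingale. Its initial value is at most $\omega(0)$. Therefore the probability that $W_j\ge A$ for some $j$ is at most $\omega(0)/(1-\varepsilon)$.

If some $v\in\Fix_n$ has $\tau_v\ge(1-\varepsilon)r$, then $W_n\ge A$. By Lemma~\ref{lem: clock} and \eqref{eq: omega},
$$\FPP(F)\le\frac{\omega(0)}{1-\varepsilon}+3e^{-\varepsilon^2r/288}=\frac{2}{(1-\varepsilon)^3r}+O_\varepsilon(r^{-2}).$$
As $\varepsilon$ is arbitrary, this proves the upper bound.

For optimality, choose complex quartics $h_i$ successively, each with three distinct critical values which $h_1\circ\dots\circ h_{i-1}$ sends to three distinct non-critical values. They are non-special, with monodromy group $S_4$. Inertia over each new critical value is a transposition, so the composition has the full iterated wreath product of $S_4$ as its monodromy group. The proportions $x_r:=\FPP(h_1\circ\dots\circ h_r)$ then satisfy Odoni's recursion
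$$x_{r+1}=x_r-\frac{x_r^2}2+\frac{x_r^3}6-\frac{x_r^4}{24}.$$
Thus $x_r\to0$ and $1/x_{r+1}-1/x_r\to1/2$, which gives $x_r\sim2/r$.
\end{proof}

From now on the base field is arbitrary again. Let $P$ and $Q$ be polynomials with non-zero derivative, and let $u$ be a root of $P(x)-t$. A random element of $\Mon(P\circ Q)$ fixes a root of $Q(x)-u$ with probability $\FPP(Q)/\deg P$. Hence
\begin{equation}\label{eq: monotone}
\frac{\FPP(Q)}{\deg P}\le\FPP(P\circ Q)\le\FPP(Q).
\end{equation}
A tame cyclic polynomial of degree $d$ has fixed-point proportion $1/d$. For a tame dihedral polynomial of degree $d$ the value is $1/2+1/(2d)$ if $d$ is odd, and $1/4+1/(2d)$ if $d$ is even.

\begin{proof}[Proof of Theorem~\ref{thm: sequences}]
If (ii) holds, then \eqref{eq: monotone} gives $\FPP(G_\infty(\mathbf f))\ge1/(4\deg F_j)$, and the values for $j=0$ follow from the formulas just given.

Assume that (ii) fails. Suppose first that for every $j$ some composition $f_{j+1}\circ\dots\circ f_n$ is non-special. Then, for every $r$, some $F_n$ is a composition of $r$ non-special polynomials, and $\FPP(G_\infty(\mathbf f))=0$ by Theorem~\ref{thm: main}. Otherwise there is $j$ for which all these compositions are special. One of them is not dihedral, so all the longer ones are cyclic. By \eqref{eq: monotone}, we get $\FPP(F_n)\le2^{j-n}$ for large $n$.
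\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: iterates}]
If $f^3$ is non-special, apply Theorem~\ref{thm: main} with $r=\lfloor n/3\rfloor$, together with \eqref{eq: monotone}. If $f^3$ is cyclic, then $f$ has a unique critical point and fixes it, so $\FPP(f^n)\le2^{-n}$.

Suppose that $f^3$ is dihedral. Then $f^2$ and $f^3$ have the same set $\Sigma$ of two critical values. So $f(\Sigma)\subseteq\Sigma$, and $\Sigma$ is the finite part of the post-critical set. It contains no critical point of $f$, because the critical points of $f^3$ have local degree $2$. Thus the orbifold is of type $(2,2,\infty)$, which was excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: primes}]
Fix $n$, and consider the infinitely many primes which split completely in the field of constants of the splitting field of $F_n(x)-t$. For all but finitely many of them, the reduction of $F_n$ has arithmetic and geometric monodromy group $\Mon(F_n)$. The Chebotarev density theorem then gives
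$$\#F_n(\FF_{\mathfrak p})=\FPP(F_n)N(\mathfrak p)+O_{F_n}\big(N(\mathfrak p)^{1/2}\big);$$
see \cite{Cohen,JKMT}. So the lower limit is at most $\FPP(F_n)$ for every $n$, and Theorem~\ref{thm: sequences} applies.
\end{proof}

\subsection{The hypotheses}

\begin{remark}\label{rem: wild}
Both theorems fail for separable polynomials which are not tame. Let $q\ge4$ be a power of the characteristic and put $P_q:=x(x-1)^{q-1}$. The identity $P_q(y^{q-1})=(y^q-y)^{q-1}$ shows that $\Mon(P_q)=\mathrm{AGL}_1(\FF_q)$, so $P_q$ is non-special. Only the identity of this group fixes more than one point. The count leading to \eqref{eq: monotone} therefore gives
$$\FPP(P_q\circ Q)\ge\FPP(Q)-\frac1{q-1}.$$
Hence the sequence $(P_{q_n})$ has fixed-point proportion at least $1-\sum_n1/(q_n-1)$, which can be arbitrarily close to $1$.
\end{remark}

\begin{remark}\label{rem: rational}
For complex rational functions it would not be enough to add Latt\`es maps to the exceptions. Let $f:=x(x-8)^3/(x+1)^3$, so that $f+64=(x^2+20x-8)^2/(x+1)^3$. Since $f(x)<x$ for real $x<-1$, the critical value $-64$ has an infinite orbit, and $f$ is not a Latt\`es map. The ramification shows that the monodromy group is $A_4$, with cubic subfield $\CC(t^{1/3})$. An automorphism moving $t^{1/3}$ acts as a $3$-cycle and so fixes a root $u$ of $f(x)=t$. It also moves $u^{1/3}$, because $t/u$ is a cube in $\CC(u)$. By induction it fixes an end. Thus every iterate of $f$ has fixed-point proportion at least $2/3$.
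\end{remark}

\end{document}
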